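\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eproof}{{\mbox{\ }~\hfill
\mbox{\large $\Box$} \par \vskip 10pt}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\pf}{\noindent{\bf Proof}}
\renewcommand{\div}{\operatorname{div}}

\title{Sharp conditions for optimal three-ball inequalities and strong unique continuation for the Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Stokes system in $\R^n$, $n\ge2$, with lower order
coefficients that are singular at one point. We show that the optimal
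three-ball inequality holds for the drifts with a given radial majorant
if and only if the majorant satisfies a Dini condition. In that case
the velocity also satisfies a doubling inequality. Strong unique
continuation persists beyond the Dini class. It is governed by an
integer recursion, which bounds the doubling indices of all solutions
and, with a different dimensional constant, is realized by examples.
In particular, for $|A|\le C_0|x|^{-1}|\log|x||^{-1}$ strong unique
continuation holds if $C_0$ is small and fails if $C_0$ is large. The
proofs use Carleman estimates with weights built from the recursion,
and explicit axisymmetric flows.
\end{abstract}

\section{Introduction}\label{sec1}

Let $n\ge2$, and let $B_r\subset\R^n$ be the open ball of radius $r$
about the origin. We study the behavior near $0$ of solutions of the
Stokes system
\begin{equation}\label{1.1}
\begin{cases}
\Delta u+A(x)\cdot\nabla u+V(x)u+\nabla p=0,\\
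\div u=0.
\end{cases}
\end{equation}
Here $A\cdot\nabla u=\sum_iA_i\partial_iu$, and the vector field $A$ and
the matrix $V$ are measurable. We measure their size on the annuli
$\Gamma_j=\{e^{-j-1}\le|x|<e^{-j}\}$. Given bounded sequences
$a=(a_j)_{j\ge0}$ and $b=(b_j)_{j\ge0}$ of nonnegative numbers, we
assume that
\begin{equation}\label{1.2}
|A(x)|\le a_j|x|^{-1},\qquad |V(x)|\le b_j|x|^{-2}\qquad
(x\in\Gamma_j,\ j\ge0).
\end{equation}
No monotonicity of the sequences is required. A solution in $B_R$ is a
pair with $u\in L^2(B_R)\cap H^1_{loc}(B_R\setminus\{0\})$ and
$p\in L^2_{loc}(B_R\setminus\{0\})$ which satisfies \eqref{1.1} in the
sense of distributions in $B_R\setminus\{0\}$. It is nontrivial if
$u\not\equiv0$.

Fabre and Lebeau \cite{fale} proved weak unique continuation for the
Stokes system with a bounded drift. Regbaoui \cite{Reg2} proved strong
unique continuation for $|A|=O(|x|^{-1+\epsilon})$. Lin and Wang
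\cite{lw} allowed
\begin{equation}\label{1.3}
|A(x)|\le C_0|x|^{-1}|\log|x||^{-3},
\end{equation}
which corresponds to $a_j=O(j^{-3})$. They obtained a three-ball
inequality for a quantity involving $u$, $p$ and $\nabla p$. It is
\emph{optimal} in the sense of \cite{efv}: the constant does not depend
on the smallest radius $R_1$, and the exponent behaves like
$1/\log(1/R_1)$. They deduced a bound for the vanishing order, and
pointed out that their estimates did not give a doubling inequality.
The later version of their work with Uhlmann \cite{luw} gives, for
$n=2,3$, such three-ball inequalities for the velocity alone.

For the Laplacian no logarithmic factor is needed. Strong unique
continuation \cite{Reg} and doubling inequalities \cite{lnw} hold for
drifts bounded by $\epsilon|x|^{-1}$ with $\epsilon$ small. One may
therefore ask whether the logarithm in \eqref{1.3} can be removed. We
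show that it cannot, and we find the condition that replaces
\eqref{1.3}. The optimal three-ball inequality and strong unique
continuation turn out to have different thresholds.

We now state the results. For a solution in $B_1$ we write
\[
M(r)=\|u\|_{L^2(B_r)},\qquad M_j=M(e^{-j}),\qquad
\cN_j(u)=\log\frac{M_j}{M_{j+1}},
\]
and we call $\cN_j(u)$ the doubling index at the scale $e^{-j}$.
Throughout, $K\ge1$ denotes a constant that depends only on $n$. It is
fixed at the beginning of Section~\ref{sec4}.

\begin{theorem}\label{thm1.1}
{\rm(i)} Assume that $\sum_ja_j<\infty$ and that $b_j\le1/(2K)$ for all
$j$. If $0<R_1<R_2<R_3\le1$, then every solution of
\eqref{1.1}--\eqref{1.2} in $B_{R_3}$ satisfies
\begin{equation}\label{1.4}
M(R_2)\le C\,M(R_1)^{\tau}M(R_3)^{1-\tau},\qquad
\tau=\frac{c}{\log(R_3/R_1)}\in(0,1),
\end{equation}
with $C=e$ and with $c>0$ depending only on $n$, $a$ and $R_2/R_3$.
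Moreover, every nontrivial solution in $B_1$ satisfies
\begin{equation}\label{1.5}
M(2r)\le\Big(\frac{e\,M(1)}{M(1/2)}\Big)^{\tilde C}M(r)\qquad(0<r\le1/2),
\end{equation}
where $\tilde C$ depends only on $n$ and $a$.

{\rm(ii)} Assume that $\sum_ja_j=\infty$, and fix $0<R_2<R_3\le1$. Then
there are no constants $C,c>0$ such that \eqref{1.4} holds, for all
small $R_1$, for all solutions of all systems
\eqref{1.1}--\eqref{1.2} with $V=0$.
\end{theorem}

\begin{remark}
For a monotone majorant $|A(x)|\le\varpi(|x|)/|x|$, the condition
$\sum_ja_j<\infty$ is the Dini condition
$\int_0^1\varpi(r)\,dr/r<\infty$. Thus the exponent $3$ in \eqref{1.3}
can be replaced by any number greater than $1$, but not by $1$. The
pressure does not appear in \eqref{1.4}, the ratio $R_2/R_3$ need not be
small, and $V$ may have the critical singularity $|x|^{-2}$.
\end{remark}

Theorem~\ref{thm1.1} follows from a description of the doubling indices
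which does not require summability. For $\lambda>0$, a
\emph{$\lambda$-orbit} is a sequence of positive integers such that
\begin{equation}\label{1.6}
N_{j+1}=N_j+\big\lfloor\lambda\,(a_jN_j+b_j)\big\rfloor\qquad(j\ge0).
\end{equation}
Orbits are nondecreasing in $j$, and they depend monotonically on
$N_0$, $\lambda$, $a$ and $b$.

\begin{theorem}\label{thm1.2}
Assume that $a_j\le1/(2K)$ and $b_j\le L$ for all $j$. There is a
constant $C$, depending only on $n$ and $L$, with the following
properties.

{\rm(i)} Let $(u,p)$ be a nontrivial solution of
\eqref{1.1}--\eqref{1.2} in $B_1$. Then $M(r)>0$ for all $r>0$. If
$(N_j)$ is a $K$-orbit with $N_0\ge C(1+\cN_0(u))$, then
\[
\cN_j(u)\le CN_j\qquad\text{for all }j\ge0.
\]

{\rm(ii)} Let $(N_j)$ be a $K^{-1}$-orbit with $N_0\ge C$. Then there
are real coefficients $A,V\in C^\infty(\R^n\setminus\{0\})$ satisfying
\eqref{1.2}, and a real solution $(u,p)\in C^\infty(\R^n)$ of
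\eqref{1.1}, such that
\[
\tfrac12N_j\le\cN_j(u)\le3N_j\qquad\text{for all }j\ge0.
\]
If the orbit is unbounded, then $u$ and $p$ vanish at $0$ together with
all their derivatives.
\end{theorem}

We say that \emph{strong unique continuation holds for $(a,b)$} if no
system \eqref{1.1}--\eqref{1.2} has a nontrivial solution in $B_1$ with
$M(r)=O(r^N)$ as $r\to0$ for every $N$. In the next corollary $a$ and
$b$ are arbitrary bounded sequences.

\begin{cor}\label{cor1}
{\rm(i)} If every $K$-orbit is bounded, then every nontrivial solution
in $B_1$ satisfies $\sup_{0<r\le1/2}M(2r)/M(r)<\infty$, and strong
unique continuation holds for $(a,b)$.

{\rm(ii)} If some $K^{-1}$-orbit is unbounded, then strong unique
continuation fails for $(a,b)$. There is a real counterexample with
$u,p\in C^\infty(\R^n)$ and with coefficients smooth away from $0$.

Consequently, strong unique continuation holds for $(\lambda a,\lambda b)$
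for every $\lambda>0$ if and only if all $\lambda$-orbits are bounded
for every $\lambda>0$.
\end{cor}

\begin{cor}\label{cor2}
Let $\gamma\ge0$ and $C_0>0$. Consider the systems \eqref{1.1} with
\[
|A(x)|\le\frac{C_0}{|x|\,(\log(e/|x|))^{\gamma}},\qquad
|V(x)|\le\frac1{2K|x|^2}\qquad\text{in }B_1.
\]

{\rm(a)} The optimal three-ball inequality \eqref{1.4} holds for this
class if and only if $\gamma>1$.

{\rm(b)} If $\gamma>1$, or if $\gamma=1$ and $C_0<1/(2K)$, then every
nontrivial solution is doubling at $0$, and strong unique continuation
holds.

{\rm(c)} If $\gamma<1$, or if $\gamma=1$ and $C_0\ge K$, then strong
unique continuation fails, even with $V=0$.
\end{cor}

The case $\gamma=1$ of (c) shows that strong unique continuation fails
for drifts in $L^n$, in every dimension $n\ge2$.

\begin{remark}\label{rem1}
If $b=0$ and $a_j>0$ decreases to $0$, the criterion of
Corollary~\ref{cor1} takes an explicit form. Strong unique continuation
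holds for all multiples of $a$ if and only if
\begin{equation}\label{1.7}
\liminf_{j\to\infty}\frac{a_0+\dots+a_{j-1}}{\log(1/a_j)}=0.
\end{equation}
This is proved at the end of Section~\ref{sec5}. For example,
$a_j=1/((j+2)\log(j+2))$ satisfies \eqref{1.7} but is not summable.
\end{remark}

\begin{remark}
Theorem~\ref{thm1.1}{\rm(i)}, Theorem~\ref{thm1.2}{\rm(i)} and
Corollary~\ref{cor1}{\rm(i)} use only $\div u=0$ and the inequality
\[
|\Delta u+\nabla p|\le a_j|x|^{-1}|\nabla u|+b_j|x|^{-2}|u|
\quad\text{on }\Gamma_j.
\]
They therefore cover arbitrary first order couplings. We do not
determine the exact critical value of $C_0$ for $\gamma=1$. Also, the
drifts in our examples are not required to be divergence free, and we
do not know whether that constraint changes the thresholds.
\end{remark}

The methods have several sources. Carleman estimates with a right hand
side in divergence form were used for the Stokes system in
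\cite{fale,Reg2,lw}, and the passage to the vorticity is as in
\cite{luw}. Weights that are convex in $\log|x|$ and adapted to the
size of the coefficients on annuli are due to Koch and Tataru
\cite{kt}. Koch, Lin and Wang \cite{klw} used convex weights to prove
doubling inequalities for the Lam\'e system. Here the slope of the
weight follows the recursion \eqref{1.6}, and we keep the full gain
from convexity in both the vorticity and the velocity estimate.
Counterexamples obtained by gluing solutions of increasing frequency go
back to Pli\'s \cite{plis}; see also \cite{ab,mesh}. The usual
difficulty lies at the points where two consecutive modes cancel. For
the Stokes system we can avoid it, because each spherical harmonic
gives two polynomial flows, whose degrees differ by two. This allows an
exact solution throughout the region where cancellation can occur.

Section~\ref{sec2} contains the Carleman estimates, and
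Section~\ref{sec3} an interior estimate for the velocity. In
Section~\ref{sec4} we prove part (i) of Theorems~\ref{thm1.1}
and~\ref{thm1.2} and of Corollary~\ref{cor1}. The examples are
constructed in Section~\ref{sec5}, where the remaining statements are
proved.

\section{Carleman estimates}\label{sec2}

We write $x=e^{-t}\omega$ with $\omega\in S^{n-1}$. Up to a null set,
$\Gamma_j$ corresponds to $t\in I_j=[j,j+1]$, and
\[
|x|^2\Delta=\partial_t^2-(n-2)\partial_t+\Delta_\omega.
\]
For a function $h=h(t)$ we put
\[
\|v\|_h^2=\int e^{2h}|v|^2|x|^{-n}\,dx=\iint e^{2h}|v|^2\,dt\,d\omega,
\]
and $\|v\|_{h,j}$ denotes the same norm taken over $\Gamma_j$. We write
$X\lesssim Y$ if $X\le CY$ with $C$ depending only on $n$, and
$X\approx Y$ if $X\lesssim Y\lesssim X$.

\begin{lemma}\label{lem2.1}
Let $h$ be convex on $[0,\infty)$, with $h'$ locally Lipschitz and
$h'\ge1$, and set
\[
q=h''+\operatorname{dist}(h',\mathbb Z)^2.
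\]
Let $v\in H^1$ and $f,g\in L^2$ have compact support in
$B_1\setminus\{0\}$, and suppose that $\Delta v=\div f+g$. Then, with
$\mathcal R=\||x|f\|_h+\||x|^2g\|_h$,
\begin{align}
\|q^{1/2}v\|_h&\lesssim\mathcal R,\label{2.1}\\
\||x|\nabla v\|_h&\lesssim\|h'v\|_h+\mathcal R.\label{2.2}
\end{align}
\end{lemma}

\pf. By mollifying and taking real and imaginary parts, we may assume
that $v,f,g$ are smooth and real. Write $|x|f=f^0\omega+f^1$ with $f^1$
tangent to the sphere, and let $\tilde g=|x|^2g$. Then
\[
|x|^2\div f=-\partial_tf^0+(n-2)f^0+\div_\omega f^1.
\]
Let $Y$ run through a real orthonormal basis of spherical harmonics.
Denote by $k$ the degree of $Y$, put $\nu=k+n-2$, and use the subscript
$Y$ for the corresponding coefficient of a function. The equation
becomes
\[
(\partial_t-\nu)(\partial_t+k)v_Y
=-\partial_tf^0_Y+(n-2)f^0_Y+(\div_\omega f^1)_Y+\tilde g_Y.
\]
Hence $y=(\partial_t+k)v_Y+f^0_Y$ has compact support and satisfies
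\[
(\partial_t-\nu)y=\phi_Y:=-kf^0_Y+(\div_\omega f^1)_Y+\tilde g_Y.
\]
Multiplying by $-e^{2h}y$ and integrating, we get
\[
\int(h'+\nu)e^{2h}y^2\,dt=-\int e^{2h}\phi_Yy\,dt,
\]
so that $\int e^{2h}y^2\,dt\le(1+\nu)^{-2}\int e^{2h}\phi_Y^2\,dt$. The
fields $\nabla_\omega Y/\sqrt{k\nu}$, $k\ge1$, are orthonormal, and
$(\div_\omega f^1)_Y=0$ for $k=0$. By Bessel's inequality,
\[
\sum_Y(1+\nu)^{-2}(\div_\omega f^1)_Y^2\le\int_{S^{n-1}}|f^1|^2\,d\omega.
\]
Since $k\le\nu$, it follows that
\begin{equation}\label{2.3}
\sum_Y\int e^{2h}|(\partial_t+k)v_Y|^2\,dt\lesssim\mathcal R^2.
\end{equation}
On the other hand, with $z=e^hv_Y$, an integration by parts gives
\[
\int e^{2h}|(\partial_t+k)v_Y|^2\,dt
=\int\big(z'^2+(k-h')^2z^2+h''z^2\big)\,dt\ge\int qz^2\,dt.
\]
Together with \eqref{2.3}, this proves \eqref{2.1}.

For \eqref{2.2}, we test the equation with $wv$, where
$w=e^{2h}|x|^{2-n}$. Since $|\nabla w|\lesssim h'w/|x|$ and $h'\ge1$,
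we obtain
\[
\||x|\nabla v\|_h^2\lesssim
\big(\|h'v\|_h+\mathcal R\big)\||x|\nabla v\|_h+\mathcal R\|h'v\|_h,
\]
and \eqref{2.2} follows.\eproof

We now choose the weight. Let $(N_j)$ be a sequence of integers with
\begin{equation}\label{2.4}
2\le N_j\le N_{j+1}\le2N_j.
\end{equation}
Put $D_j=N_{j+1}-N_j$, $D_{-1}=0$ and $Q_j=D_{j-1}+D_j+D_{j+1}$. Define
$h\in C^1([0,\infty))$ by
\begin{equation}\label{2.5}
h(0)=0,\qquad h'(0)=N_0+\tfrac12,\qquad h''=Q_j\ \text{ on }(j,j+1).
\end{equation}
Each $h'(j)$ lies in $\mathbb Z+\frac12$. Thus $q=1/4$ on $I_j$ if
$Q_j=0$, and $q\ge Q_j\ge1$ on $I_j$ otherwise. Setting $q_j=1+Q_j$, we
have
\begin{equation}\label{2.6}
q\ge\tfrac14q_j\ \text{ on }I_j,\qquad q_j\le5N_j,\qquad
q_i\ge1+D_j\ \text{ if }|i-j|\le1.
\end{equation}
Moreover, $h'(j+2)\le N_0+\frac12+3(N_{j+3}-N_0)\le3N_{j+3}$, so that
\begin{equation}\label{2.7}
N_0\le h'\le24N_j\quad\text{on }[0,j+2].
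\end{equation}

Let $u\in H^1_{loc}(B_1\setminus\{0\})$ be divergence free, and suppose
that $F=\Delta u+\nabla p$ belongs to $L^2_{loc}(B_1\setminus\{0\})$
for some distribution $p$. The vorticity
$W_{il}=\partial_iu_l-\partial_lu_i$ satisfies
\begin{equation}\label{2.8}
\Delta W_{il}=\partial_iF_l-\partial_lF_i,\qquad
\Delta u_l=\sum_i\partial_iW_{il}.
\end{equation}
By the first equation, $W\in H^1_{loc}(B_1\setminus\{0\})$. For
$j\ge1$ we set
\[
U_j=\|u\|_{h,j},\quad G_j=\||x|\nabla u\|_{h,j},\quad
W_j=\||x|W\|_{h,j},\quad F_j=\||x|^2F\|_{h,j}.
\]

\begin{lemma}\label{lem2.2}
There is a constant $C_*$, depending only on $n$, such that for every
integer $J\ge3$
\begin{equation}\label{2.9}
\sum_{j=2}^{J-1}(1+D_j)^2\big(U_j^2+N_j^{-2}G_j^2\big)
\le C_*\sum_{j=1}^JF_j^2+C_*\sum_{j\in\{1,J\}}N_j(U_j^2+G_j^2).
\end{equation}
\end{lemma}

\pf. All cutoffs $\chi=\chi(t)$ below have two derivatives bounded by
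an absolute constant. If $\Delta v=\div f$, then
\begin{equation}\label{2.10}
\Delta(\chi v)=\div(\chi f+2v\nabla\chi)-f\cdot\nabla\chi-v\Delta\chi.
\end{equation}
So when Lemma~\ref{lem2.1} is applied to $\chi v$, the quantity
$\mathcal R$ is controlled by the norm of $|x|f$ on the support of
$\chi$ and the norm of $v$ on the support of $\nabla\chi$.

First take $\chi=1$ on $[2,J]$, with support in $[1,J+1]$. We apply
\eqref{2.1} to the components of $\chi W$ with the weight $h-t$. This
weight has slope at least $1$ and the same function $q$ as $h$, and
$\|v\|_{h-t}=\||x|v\|_h$. We also apply \eqref{2.1} to the components
of $\chi u$ with the weight $h$. By \eqref{2.6} and \eqref{2.8},
\[
\sum_{j=2}^{J-1}q_jW_j^2\lesssim\sum_{j=1}^JF_j^2+W_1^2+W_J^2,\qquad
\sum_{j=2}^{J-1}q_jU_j^2\lesssim\sum_{j=1}^JW_j^2+U_1^2+U_J^2.
\]
Since $W_j\lesssim G_j$ and $1\le q_j\le5N_j$, we conclude that
\begin{equation}\label{2.11}
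\sum_{j=1}^Jq_j(W_j^2+U_j^2)\lesssim
\sum_{j=1}^JF_j^2+\sum_{j\in\{1,J\}}N_j(U_j^2+G_j^2).
\end{equation}

Next fix $2\le j\le J-1$, and take $\chi=1$ on $I_j$ with support in
$[j-1,j+2]$. On this interval $q\ge(1+D_j)/4$ and $h'\le24N_j$. Also
$1+D_j\le N_j^2$. Applying \eqref{2.1} and then \eqref{2.2} to $\chi u$,
we get
\[
(1+D_j)\big(U_j^2+N_j^{-2}G_j^2\big)\lesssim\sum_{|i-j|\le1}(W_i^2+U_i^2).
\]
We multiply by $1+D_j$ and use that $1+D_j\le q_i$ for $|i-j|\le1$.
Summing over $j$ and using \eqref{2.11} gives \eqref{2.9}.\eproof

\section{Interior estimates}\label{sec3}

The last sum in \eqref{2.9} contains $\nabla u$. The following
Caccioppoli inequality bounds it in terms of $u$, without the pressure.

\begin{lemma}\label{lem3.1}
Let $(u,p)$ be a solution of \eqref{1.1}--\eqref{1.2} in $B_1$, where
$a_j,b_j\le L$ for all $j$. Then, for $j\ge1$,
\[
\int_{\Gamma_j}|x|^2|\nabla u|^2\,dx\le
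C\int_{\Gamma_{j-1}\cup\Gamma_j\cup\Gamma_{j+1}}|u|^2\,dx,
\]
where $C$ depends only on $n$ and $L$.
\end{lemma}

\pf. By scaling we may take $j=1$. Let $\|\cdot\|$ be the $L^2$ norm
on $\Gamma_0\cup\Gamma_1\cup\Gamma_2$. Let $\zeta$ be a smooth cutoff,
supported in the interior of this set, with $0\le\zeta\le1$ and
$\zeta=1$ on $\Gamma_1$. The field $F=-A\cdot\nabla u-Vu$ satisfies
$|F|\le C(|\nabla u|+|u|)$ there. Testing the first equation in
\eqref{2.8} with $\zeta^4\overline W$ gives
\[
\|\zeta^2\nabla W\|\le C\big(\|\zeta W\|+\|\zeta^2F\|\big)
\le C\big(\|\zeta\nabla u\|+\|u\|\big).
\]
Testing the second equation with $\zeta^2\bar u$ gives
\[
\|\zeta\nabla u\|^2\le C\|u\|\big(\|\zeta^2\nabla W\|+\|\zeta\nabla u\|\big).
\]
Hence $\|\zeta\nabla u\|^2\le C\|u\|(\|\zeta\nabla u\|+\|u\|)$, and the
lemma follows.\eproof

\section{Proof of the three-ball and doubling inequalities}\label{sec4}

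We fix
\begin{equation}\label{4.1}
K=\max\{1,\sqrt{2C_*},\,4C_\sharp\},
\end{equation}
where $C_*$ is the constant in Lemma~\ref{lem2.2} and $C_\sharp$ is the
constant in Lemma~\ref{lem5.3} below. Both depend only on $n$, and the
proof of Lemma~\ref{lem5.3} does not use the present section.

\begin{lemma}\label{lem4.1}
Assume that $a_j\le1/(2K)$ and $b_j\le L$ for all $j$. There is a
constant $C_1=C_1(n,L)$ with the following property. If $(u,p)$ is a
solution in $B_1$ with $M_3>0$, and $(N_j)$ is a $K$-orbit with
$N_0\ge C_1(1+\log(M_0/M_3))$, then
\[
M_j\le e^{C_1N_j}M_{j+1}\qquad\text{for all }j\ge0.
\]
\end{lemma}

\pf. In this proof $C$ depends only on $n$ and $L$. We require
$C_1\ge\max\{2,2KL\}$. Then $D_j\le N_j/2+KL\le N_j$, so \eqref{2.4}
holds. Let $h$ be the weight \eqref{2.5}. By \eqref{1.6} we have
$1+D_j\ge K(a_jN_j+b_j)$, and therefore
\[
F_j\le a_jG_j+b_jU_j\le K^{-1}(1+D_j)\big(U_j^2+N_j^{-2}G_j^2\big)^{1/2}.
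\]
Since $K^2\ge2C_*$, the terms $F_j^2$ with $2\le j\le J-1$ can be
absorbed into the left hand side of \eqref{2.9}. For $j=1$ and $j=J$ we
use $F_j\le C(U_j+G_j)$. Thus
\begin{equation}\label{4.2}
\sum_{j=2}^{J-1}U_j^2\le C\sum_{j\in\{1,J\}}N_j(U_j^2+G_j^2).
\end{equation}

Put $\psi(t)=h(t)+nt/2$. This function is increasing, and
$e^{2\psi}=e^{2h}|x|^{-n}$. Lemma~\ref{lem3.1} gives
$U_j+G_j\le Ce^{\psi(j+1)}M_{j-1}$. For $2\le i\le J-1$, the left hand
side of \eqref{4.2} is at least $e^{2\psi(i)}(M_i^2-M_J^2)$. Hence
\begin{equation}\label{4.3}
e^{\psi(i)}M_i\le CN_0^{1/2}e^{\psi(2)}M_0
+CN_J^{1/2}e^{\psi(J+1)}M_{J-1}\qquad(2\le i\le J-1).
\end{equation}
Let $J\ge4$. We have $\psi(3)-\psi(2)\ge N_0$. So if $C_1$ is large,
the hypothesis on $N_0$ implies that the first term on the right of
\eqref{4.3} is at most $\frac12e^{\psi(3)}M_3$. By \eqref{4.3} with
$i=3$, this first term is then no larger than the second. Now take
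$i=J-2$. By \eqref{2.4} and \eqref{2.7},
\[
M_{J-2}\le2CN_J^{1/2}e^{\psi(J+1)-\psi(J-2)}M_{J-1}
\le e^{C_1N_{J-2}}M_{J-1},
\]
after enlarging $C_1$. This proves the lemma for $j\ge2$. For $j=0,1$
we have $M_j/M_{j+1}\le M_0/M_3\le e^{N_0}$.\eproof

Finitely many large values of $a_j$ will be handled by propagation of
smallness along a chain of balls.

\begin{lemma}\label{lem4.2}
Assume that $a_j,b_j\le L$ for all $j$, and let $0<\rho<\sigma<1$.
There are constants $C$ and $\vartheta\in(0,1)$, depending only on
$n,L,\rho,\sigma$, such that every solution in $B_1$ satisfies
\[
M(\sigma)\le CM(\rho)^\vartheta M(1)^{1-\vartheta}.
\]
\end{lemma}

\pf. Suppose first that $a_j\le1/(2K)$ and $b_j\le1$. If $M_3>0$, we
apply Lemma~\ref{lem4.1} with $j=3$ and the smallest admissible $N_0$.
Since $N_3\le8N_0$, we get $M_3\le(eM_0/M_3)^{C}M_4$. Therefore
\begin{equation}\label{4.4}
M_3\le eM_4^{\vartheta_0}M_0^{1-\vartheta_0},
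\end{equation}
with $\vartheta_0\in(0,1)$ depending only on $n$. This is also true if
$M_3=0$.

In the general case choose $0<s\le\min\{\rho/4,1-\sigma\}$ so small
that $4Ls/\rho\le1/(2K)$ and $16Ls^2/\rho^2\le1$. For
$\rho/2\le|y|\le\sigma$, the function $z\mapsto u(y+sz)$ solves a
system in $B_1$ to which \eqref{4.4} applies. So
\[
\|u\|_{L^2(B(y,e^{-3}s))}\le
e\|u\|_{L^2(B(y,e^{-4}s))}^{\vartheta_0}M(1)^{1-\vartheta_0}.
\]
If $|y|=\rho/2$, then $B(y,e^{-4}s)\subset B_\rho$. Starting from such
a point, we iterate the inequality along the outward ray, in steps of
length at most $(e^{-3}-e^{-4})s$. Finitely many of the resulting
balls cover $B_\sigma\setminus B_\rho$, and the lemma follows.\eproof

In particular, a nontrivial solution in $B_1$ has $M(r)>0$ for all
$r>0$. The same argument at other centers shows that $u\equiv0$ in
$B_1$ implies $u\equiv0$ in any connected open set $\Omega\supset B_1$
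in which the system holds away from $0$, provided that $A$ and $V$ are
locally bounded in $\Omega\setminus\{0\}$.

\begin{lemma}\label{lem4.3}
Assume that $a_j,b_j\le L$ for all $j$, and that $a_j\le1/(2K)$ for
$j\ge i$. Let $0<\sigma<1$. There is a constant $C=C(n,L,i,\sigma)$
such that, for every nontrivial solution in $B_1$ and every $K$-orbit
with $N_0\ge C(1+\log(M(1)/M(\sigma)))$,
\[
\cN_j(u)\le CN_j\qquad\text{for all }j\ge0.
\]
\end{lemma}

\pf. We have
\[
\log(M_0/M_{i+3})\le C'\big(1+\log(M(1)/M(\sigma))\big).
\]
This is trivial if $\sigma\le e^{-i-3}$, and follows from
Lemma~\ref{lem4.2} otherwise. It gives the assertion for $j<i$. For
$j\ge i$ we apply Lemma~\ref{lem4.1} to $u(e^{-i}x)$, with the shifted
sequences $(a_{j+i})$, $(b_{j+i})$ and the orbit $(N_{j+i})$. Its
hypothesis holds because $N_i\ge N_0$ and
$M_i/M_{i+3}\le M_0/M_{i+3}$.\eproof

\noindent{\bf Proof of Theorem~\ref{thm1.2}(i)}. Take $i=0$ and
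$\sigma=1/e$ in Lemma~\ref{lem4.3}.\eproof

\noindent{\bf Proof of Theorem~\ref{thm1.1}(i)}. We may assume that
$u\not\equiv0$. Let $e^{-l-1}<R_3\le e^{-l}$. The pair
$(u(R_3x),R_3p(R_3x))$ solves a system of the same type in $B_1$, with
$a_j$ replaced by $\max\{a_{j+l},a_{j+l+1}\}$ and with the same bound
on $b_j$. The sum of the new sequence, and the index after which it
stays below $1/(2K)$, are bounded in terms of $n$ and $a$, uniformly in
$R_3$. So we may assume that $R_3=1$.

For $y\ge0$ we have $\lfloor y+\frac12\rfloor\le\lfloor2y\rfloor$.
Since $Kb_j\le\frac12$, every $K$-orbit satisfies
\begin{equation}\label{4.5}
N_{j+1}\le N_j+\lfloor2Ka_jN_j\rfloor.
\end{equation}
Hence $N_j\le N_0\exp(2K\sum_ia_i)$. By Lemma~\ref{lem4.3} with
$\sigma=R_2$,
\begin{equation}\label{4.6}
\cN_j(u)\le C\Big(1+\log\frac{M(1)}{M(R_2)}\Big)\qquad\text{for all }j\ge0,
\end{equation}
where $C$ depends only on $n$, $a$ and $R_2$. Taking $R_2=1/2$ gives
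\eqref{1.5}. For general $R_2$, we sum \eqref{4.6} over
$0\le j\le\log(1/R_1)$. Since $\log(1/R_1)>\log(1/R_2)>0$, we get
\[
\log\frac{M(1)}{M(R_1)}\le\frac1c\,\log\frac1{R_1}\,
\Big(1+\log\frac{M(1)}{M(R_2)}\Big),
\]
where $c>0$ depends only on $n$, $a$, $R_2$. We may assume that
$c<\log(1/R_2)$. The last inequality is \eqref{1.4} with $C=e$.\eproof

\noindent{\bf Proof of Corollary~\ref{cor1}(i)}. If
$\limsup_ja_j>0$, then for every $\lambda>0$ a $\lambda$-orbit with
large $N_0$ increases infinitely often. So the hypothesis forces
$a_j\to0$, and Lemma~\ref{lem4.3} applies. It gives
$m:=\sup_j\cN_j(u)<\infty$. Thus $M(2r)\le e^{2m}M(r)$ for $r\le1/2$,
and $M(r)\ge e^{-m}r^mM(1)$ for $r\le1$.\eproof

\section{Examples and proof of sharpness}\label{sec5}

Write $x=(x',x_n)$ and $r=|x|$, and let $\theta\in[0,\pi]$ be the angle
between $x$ and $e_n$. The vector fields in this section are
equivariant under the group $O(n-1)$ acting on $x'$. Such a field is
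determined by its restriction to the plane $\Pi$ spanned by $e_1$ and
$e_n$, and it maps $\Pi$ into $\Pi$. This reduces the choice of the
drift to the inversion of a $2\times2$ matrix.

Let $H_k=r^kP_k(\theta)$ be the zonal harmonic polynomial of degree
$k$, normalized by $P_k(0)=1$. Then $|P_k|\le1$,
$P_k(\pi-\theta)=(-1)^kP_k(\theta)$, and
\begin{equation}\label{5.1}
P_k''+(n-2)\cot\theta\,P_k'+k(k+n-2)P_k=0.
\end{equation}
Interior estimates on balls of radius $1/k$ and homogeneity give
\begin{equation}\label{5.2}
|\partial^\alpha H_k|\le C_\alpha k^{|\alpha|}r^{k-|\alpha|}.
\end{equation}
Put $\mu=(n-2)/2$ and $E_k(x)=r^k(1+k\sin\theta)^{-\mu}$.

\begin{lemma}\label{lem5.1}
For all $k$ large enough, depending on $n$, and all
$x\in\Pi\setminus\{0\}$ and $\xi\in\Pi$,
\[
|H_k|\lesssim E_k,\qquad|\nabla H_k|\approx kr^{-1}E_k,\qquad
|\partial_\xi\nabla H_k|\approx k^2r^{-2}E_k|\xi|.
\]
\end{lemma}

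\pf. By homogeneity and symmetry we may take $r=1$ and
$0\le\theta\le\pi/2$. Write $P=P_k$. We have
$|\nabla H_k|^2=k^2P^2+P'^2$. In the polar frame, the Hessian of
$H_k|_\Pi$ is
\[
S=\begin{pmatrix}k(k-1)P&(k-1)P'\\(k-1)P'&P''+kP\end{pmatrix}.
\]

First let $\theta\le2n/k$, so that $E_k\approx1$. We use the
Mehler--Heine formula \cite[Theorem 8.1.1]{sz}, for the Jacobi
polynomials with both parameters equal to $\beta=(n-3)/2$. It states
that
\[
P_k(s/k)\to\cJ(s)=\Gamma(\beta+1)(2/s)^\beta J_\beta(s),
\]
uniformly on bounded subsets of $\mathbb C$. The derivatives therefore
converge as well, and
\[
k^{-2}S(s/k)\to\begin{pmatrix}\cJ&\cJ'\\ \cJ'&\cJ''\end{pmatrix}
\quad\text{uniformly for }0\le s\le2n.
\]
The limit satisfies $\cJ''+(n-2)s^{-1}\cJ'+\cJ=0$ and $\cJ(0)=1$, so
$\cJ$ and $\cJ'$ have no common zero. The function
$\mathcal Q=\cJ'^2-\cJ\cJ''$ satisfies $\mathcal Q(0)=1/(n-1)$ and, by
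the equation,
\[
(s^{n-1}\mathcal Q)'=s^{n-2}(\cJ^2+\cJ'^2).
\]
Hence $\mathcal Q>0$ on $[0,2n]$, and the limiting matrix is invertible
there. This proves the lemma for $\theta\le2n/k$.

Now let $2n/k\le\theta\le\pi/2$, so that $0\le\cot\theta\le k/(2n)$. By
\eqref{5.1} we have $|S|\lesssim k|\nabla H_k|$ and
\begin{align*}
-\det S&=(k-1)\big[(k-1)P'^2+(n-2)k\cot\theta\,PP'+k^2(k+n-3)P^2\big]\\
&\ge\tfrac14k(k-1)\,(k^2P^2+P'^2).
\end{align*}
Thus both singular values of $S$ are comparable to $k|\nabla H_k|$, and
it remains to estimate $|\nabla H_k|$. The function
$y=(\sin\theta)^\mu P$ solves
\[
y''+(k+\mu)^2y=\mu(\mu-1)(\sin\theta)^{-2}y.
\]
So $\mathcal E=y'^2+(k+\mu)^2y^2$ satisfies
$|\mathcal E'|\lesssim\mathcal E/(k\sin^2\theta)$. The integral of
$1/(k\sin^2\theta)$ over $[2n/k,\pi/2]$ is at most $1/(2n)$, and hence
$\mathcal E(\theta)\approx\mathcal E(2n/k)$. Since
$\mu\cot\theta\le k/4$, we also have
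$\mathcal E\approx(\sin\theta)^{2\mu}|\nabla H_k|^2$. By the first
case, $\mathcal E(2n/k)\approx k^{2-2\mu}$. Therefore
$|\nabla H_k|\approx k(k\sin\theta)^{-\mu}\approx kE_k$. Finally,
$|H_k|\le|\nabla H_k|/k$.\eproof

Next we attach a radial profile to $H_k$. Let $T=r\partial_r$, and put
\[
\nu=k+n-2,\quad m=2k+n-2,\quad X=\nabla H_k,\quad
Z=\nabla H_k-m\,r^{-2}xH_k.
\]
For a smooth function $g=g(r)$ define
\begin{equation}\label{5.3}
u_k[g]=\Big(g+\frac{Tg}{m}\Big)X+\frac{k\,Tg}{\nu m}\,Z,\qquad
p_k[g]=-r^{-2}\big(T(T+m)g\big)H_k.
\end{equation}

\begin{lemma}\label{lem5.2}
In $\R^n\setminus\{0\}$ we have $\div u_k[g]=0$ and
\begin{equation}\label{5.4}
\Delta u_k[g]+\nabla p_k[g]=\nu^{-1}r^{-2}\big((T+m)T(T-2)g\big)Z.
\end{equation}
In particular, the right hand side vanishes on every interval on which
$g$ is an affine function of $r^2$.
\end{lemma}

\pf. The fields $X$ and $Z$ are homogeneous of degree $k-1$. On the
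unit sphere the components of $X$ are spherical harmonics of degree
$k-1$. Those of $Z$ are spherical harmonics of degree $k+1$, because
$r^{-m}Z=\nabla(r^{-m}H_k)$ and $r^{-m}H_k$ is harmonic. For $f=f(r)$
we thus have
\begin{align*}
r^2\Delta(fX)&=\big(T(T+m-2)f\big)X,&
r^2\div(fX)&=k(Tf)H_k,\\
r^2\Delta(fZ)&=\big((T-2)(T+m)f\big)Z,&
r^2\div(fZ)&=-\nu\big((T+m)f\big)H_k,
\end{align*}
and
\[
r^2\nabla(r^{-2}fH_k)=m^{-1}\big((T+m-2)f\big)X-m^{-1}\big((T-2)f\big)Z.
\]
The formulas for the divergence give $\div u_k[g]=0$. In
$r^2(\Delta u_k[g]+\nabla p_k[g])$ the multiples of $X$ cancel. The
coefficient of $Z$ is $m^{-1}(k/\nu+1)(T+m)T(T-2)g$, and
$k+\nu=m$.\eproof

The next lemma raises the degree from $k$ to $k+s$ across a thin shell.

\begin{lemma}\label{lem5.3}
There are constants $k_0$ and $C_\sharp$, depending only on $n$, with
the following property. Let $k,d,s$ be integers with $k\ge k_0$,
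$1\le d\le2\sqrt k$ and $0\le s\le d$, and let
$\Sigma=\{e^{-1/(2d)}\le r\le1\}$. Then there are real
$u,p,A_*,V_*\in C^\infty(\R^n\setminus\{0\})$ such that:

{\rm(a)} $(u,p)=(\nabla H_k,0)$ for $r\ge1$, and
$(u,p)=(\nabla H_{k+s},0)$ for $r\le e^{-1/(2d)}$;

{\rm(b)} $\div u=0$ and $\Delta u+\nabla p=-A_*\cdot\nabla u=-V_*u$;

{\rm(c)} $A_*$ and $V_*$ are supported in $\Sigma$, with
$|A_*|\le C_\sharp d^2/k$ and $|V_*|\le C_\sharp d^2$;

{\rm(d)} $|\partial^\alpha u|+|\partial^\alpha p|\le
C_\alpha k^{|\alpha|+2}r^{k+s-1}$ on $\Sigma$, with $C_\alpha$
depending only on $n$ and $\alpha$.
\end{lemma}

\pf. Let $\eta\in(0,1/4)$ be a small number, to be chosen depending on
$n$. Take a smooth nonincreasing function $\varphi$ with $\varphi=1$ on
$(-\infty,0]$, $\varphi=0$ on $[1,\infty)$, and
$\varphi(\sigma)=1-\sigma$ on $[\eta,1-\eta]$. Put
\[
\sigma=2d(1-r^2),\qquad g_1=\varphi(\sigma),\qquad g_2=\varphi(1-\sigma),
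\]
and
\[
u=u_k[g_1]+u_{k+s}[g_2],\qquad p=p_k[g_1]+p_{k+s}[g_2],\qquad
F=\Delta u+\nabla p.
\]
Since $1-1/(2d)\ge e^{-1/d}$, the set $\{0\le\sigma\le1\}$ lies in
$\Sigma$. This gives (a). By Lemma~\ref{lem5.2}, $\div u=0$, and $F$ is
supported in
\[
\Sigma'=\{0\le\sigma\le\eta\}\cup\{1-\eta\le\sigma\le1\}.
\]
On $\Sigma$ we have $r\approx1$ and $r^s\approx1$, hence
$E_{k+s}\approx E_k$. Also $|T^ig_1|+|T^ig_2|\le C_{\eta,i}d^i$. Once
$\eta$ is fixed, (d) follows from these bounds, \eqref{5.2} and
\eqref{5.3}.

Now work on $\Sigma\cap\Pi$, and let $\xi\in\Pi$ be a unit vector. By
Lemma~\ref{lem5.1}, for both degrees $k$ and $k+s$,
\[
|X|+|Z|\lesssim kE_k,\qquad|\partial_\xi X|+|\partial_\xi Z|\lesssim k^2E_k.
\]
Using \eqref{5.3}, \eqref{5.4} and $d\le2\sqrt k$, we get
\begin{align*}
|u-g_1\nabla H_k-g_2\nabla H_{k+s}|&\le C_\eta k^{1/2}E_k,\\
|\partial_\xi u-g_1\partial_\xi\nabla H_k-g_2\partial_\xi\nabla H_{k+s}|
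&\le C_\eta k^{3/2}E_k,\\
|F|&\le C_\eta d^2kE_k.
\end{align*}
At each point of $\Sigma'$, one of $g_1,g_2$ is at least $1/2$ and the
other lies in $[0,\eta]$. We first fix $\eta$ small and then take $k_0$
large, both depending only on $n$. Lemma~\ref{lem5.1} then gives
\begin{equation}\label{5.5}
|u|\gtrsim kE_k,\qquad|\partial_\xi u|\gtrsim k^2E_k
\qquad\text{on }\Sigma'\cap\Pi.
\end{equation}
So the linear map $\xi\mapsto\partial_\xi u$ from $\Pi$ to $\Pi$ is
invertible at every point of a neighborhood of $\Sigma'\cap\Pi$ in
$\Pi$. At such a point $F\in\Pi$, and we define $A_*\in\Pi$ by
$\partial_{A_*}u=-F$. On the rest of $\Pi$ we set $A_*=0$. Then $A_*$
is smooth on $\Pi$, and $|A_*|\lesssim d^2/k$ by \eqref{5.5}.

The first component of $A_*$ is odd in $x_1$ and the last is even. By
Whitney's theorem \cite{wh}, a smooth function that is even in $x_1$ is
a smooth function of $x_1^2$ and the remaining variables. So these
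components have the form $x_1f_1(x_1^2,x_n)$ and $f_2(x_1^2,x_n)$ with
$f_1,f_2$ smooth. Thus
\[
A_*(x)=\big(x'f_1(|x'|^2,x_n),\,f_2(|x'|^2,x_n)\big)
\]
is a smooth equivariant extension to $\R^n$. The identity
$F=-A_*\cdot\nabla u$ holds on $\Pi$, hence everywhere by equivariance.

Finally, put $V_*=-|u|^{-2}Fu^{T}$ near $\Sigma'$, and $V_*=0$
elsewhere. Then $F=-V_*u$, and $|V_*|\lesssim d^2$ by
\eqref{5.5}.\eproof

\noindent{\bf Proof of Theorem~\ref{thm1.2}(ii)}. Let
$N_0\ge\max\{k_0,2L,2\}$, and put $D_j=N_{j+1}-N_j$. Then
$D_j\le N_j$. We construct $u$ from the outside inwards, together with
a continuous amplitude $\Phi(r)>0$ such that $\Phi(1)=1$. For $r\ge1$
we take $(u,p)=(\nabla H_{N_0},0)$. At the radius $e^{-j}$ the solution
will be a multiple of $(\nabla H_{N_j},0)$. We keep this solution, with
$A=0$ and $V=0$, down to the radius $e^{-j-1/2}$. If $D_j=0$, we keep
it down to $e^{-j-1}$. Wherever $u=c\nabla H_k$ is kept in this way, we
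set $\Phi(r)=cr^{k-1}$.

If $D_j\ge1$, let $d=\lceil\sqrt{D_j}\,\rceil$, so that
$D_j\le d^2\le4D_j$. Write $D_j$ as a sum of $d$ integers
$s\in[0,d]$. Divide $\{e^{-j-1}\le r\le e^{-j-1/2}\}$ into $d$ shells
of the form $\{\rho e^{-1/(2d)}\le r\le\rho\}$, one for each term $s$.
Suppose that we arrive at the radius $\rho$ with the solution
$\Phi(\rho)(\nabla H_k)(x/\rho)$. Here $N_j\le k\le N_{j+1}$, so that
$d\le2\sqrt k$. Let $u_*,p_*,A_*,V_*$ be given by Lemma~\ref{lem5.3}
for $k,d,s$. With $\kappa=a_jN_j/(a_jN_j+b_j)$, we define on the shell
\begin{gather*}
u(x)=\Phi(\rho)u_*(x/\rho),\qquad p(x)=\rho^{-1}\Phi(\rho)p_*(x/\rho),
\qquad\Phi(r)=\Phi(\rho)(r/\rho)^{k+s-1},\\
A(x)=\kappa\rho^{-1}A_*(x/\rho),\qquad
V(x)=(1-\kappa)\rho^{-2}V_*(x/\rho).
\end{gather*}
After the $d$ shells the degree is $N_{j+1}$. The pieces fit together
smoothly, and \eqref{1.1} holds in $\R^n\setminus\{0\}$. By
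\eqref{4.1} and \eqref{1.6},
\[
C_\sharp d^2\le4C_\sharp D_j\le KD_j\le a_jN_j+b_j.
\]
Hence $|x||A|\le\kappa(a_jN_j+b_j)/N_j=a_j$ and
$|x|^2|V|\le(1-\kappa)(a_jN_j+b_j)=b_j$ on $\Gamma_j$. This is
\eqref{1.2}.

By construction, \eqref{5.2} and Lemma~\ref{lem5.3}(d), we have on
$\Gamma_j$
\begin{gather}
N_j-1\le r\Phi'/\Phi\le N_{j+1}-1\quad\text{a.e.},\label{5.6}\\
|\partial^\alpha u|+r|\partial^\alpha p|\le
C_\alpha N_j^{|\alpha|+2}r^{-|\alpha|}\Phi(r).\label{5.7}
\end{gather}
If the orbit is bounded, then near $0$ the velocity is a polynomial and
$p=0$. If it is unbounded, then $\Phi(r)=O(r^N)$ for every $N$, by
\eqref{5.6}. Moreover, $N_j\le2^jN_0\le N_0/r$ on $\Gamma_j$. By
\eqref{5.7}, all derivatives of $u$ and $p$ then tend to $0$ at the
origin faster than any power of $r$. In both cases
$(u,p)\in C^\infty(\R^n)$.

It remains to estimate the doubling indices. Put
$\Phi_j=e^{-jn/2}\Phi(e^{-j})$. By \eqref{5.6},
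\begin{equation}\label{5.8}
N_j\le\log(\Phi_j/\Phi_{j+1})\le2N_j+n/2.
\end{equation}
By \eqref{5.7}, \eqref{5.8} and $N_{i+1}\le2N_i$, we have
$M_j\lesssim\sum_{i\ge j}N_i^2\Phi_i\lesssim N_j^2\Phi_j$. On the shell
$e^{-j-1/N_j}\le r\le e^{-j}$ we have
$u=\Phi(r)r^{1-N_j}\nabla H_{N_j}$. Lemma~\ref{lem5.1} and rotational
symmetry give $|u|\gtrsim N_j^{1-\mu}\Phi(e^{-j})$ there, and hence
$M_j\gtrsim N_j^{-n}\Phi_j$. Therefore
\[
\big|\cN_j(u)-\log(\Phi_j/\Phi_{j+1})\big|\lesssim\log N_j.
\]
Together with \eqref{5.8}, this gives
$\frac12N_j\le\cN_j(u)\le3N_j$ when $N_0$ is large.\eproof

\noindent{\bf Proof of Theorem~\ref{thm1.1}(ii)}. Replacing $a_j$ by
$\min\{a_j,1/(2K)\}$ makes the class of drifts smaller and preserves
$\sum_ja_j=\infty$. So we may assume that $a_j\le1/(2K)$, and we take
$b=0$. For large $N_0$, let $u$ be the solution given by
Theorem~\ref{thm1.2}(ii). Fix $i$ with $e^{-i}\le R_2$. Since
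$N_j\le2^jN_0$,
\[
\log\frac{M(R_3)}{M(R_2)}\le\log\frac{M_0}{M_i}\le3\cdot2^iN_0.
\]
Suppose that \eqref{1.4} holds with constants $C,c$ independent of $A$
and $u$. Taking $R_1=e^{-j}$ and letting $j\to\infty$, we get
\[
\limsup_{j\to\infty}\frac1j\log\frac{M_0}{M_j}
\le c^{-1}(\log C+3\cdot2^iN_0).
\]
The left hand side is at least $N_l/2$ for every $l$. For fixed $l$,
the ratio $N_l/N_0$ tends to $\prod_{j<l}(1+a_j/K)$ as $N_0\to\infty$.
Hence
\[
\prod_{j<l}(1+a_j/K)\le6\cdot2^i/c\qquad\text{for all }l,
\]
which contradicts $\sum_ja_j=\infty$.\eproof

\noindent{\bf Proof of Corollary~\ref{cor1}(ii)}. By monotonicity in
$N_0$, the existence of an unbounded orbit is not affected by changing
finitely many terms of $a$. It is also preserved when $a_j$ is replaced
by $\min\{a_j,1/(2K)\}$. Indeed, either $a_j\to0$ and only finitely
many terms change, or the new sequence has a positive upper limit. We
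may also increase $N_0$. Theorem~\ref{thm1.2}(ii) now provides the
counterexample. The last assertion of the corollary follows by applying
(i) and (ii) to $(\lambda a,\lambda b)$.\eproof

\noindent{\bf Proof of Corollary~\ref{cor2}}. On $\Gamma_j$ we have
$j+1<\log(e/|x|)\le j+2$. We therefore use $a_j=C_0(j+1)^{-\gamma}$ and
$b_j=1/(2K)$ for the positive statements, and $a_j=C_0(j+2)^{-\gamma}$
and $b_j=0$ for the negative ones. Part (a) and the case $\gamma>1$ of
(b) follow from Theorem~\ref{thm1.1}.

Let $\gamma=1$ and $\delta=2KC_0<1$. By \eqref{4.5}, every $K$-orbit
satisfies
\[
N_j\le N_0\prod_{i<j}\Big(1+\frac{\delta}{i+1}\Big)\le eN_0(j+1)^\delta.
\]
Hence $2Ka_jN_j\to0$, and by \eqref{4.5} again the orbit is eventually
constant. So (b) follows from Corollary~\ref{cor1}(i).

In the situation of (c) there is $j_0$ such that $a_j/K\ge1/(j+2)$ for
$j\ge j_0$. By induction, a $K^{-1}$-orbit with $N_0\ge j_0+2$
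satisfies $N_j\ge j+2$ for all $j$. So (c) follows from
Corollary~\ref{cor1}(ii).\eproof

\noindent{\bf Proof of Remark~\ref{rem1}}. Put
$S_j=a_0+\dots+a_{j-1}$. A $\lambda$-orbit satisfies
$N_j\le N_0e^{\lambda S_j}$. Since $a$ is nonincreasing, the orbit is
constant from the first index $j$ with $\lambda a_jN_j<1$. If
\eqref{1.7} holds, then $a_je^{\lambda S_j}\to0$ along a subsequence,
so every $\lambda$-orbit is bounded.

If \eqref{1.7} fails, there are $\kappa,c>0$ with
$a_je^{\kappa S_j}\ge c$ for all $j$. Let $\lambda=4\kappa$. After
discarding finitely many terms and changing $c$, we may assume that
$\lambda a_j\le2$ for all $j$. Whenever $\lambda a_jN_j\ge1$, we have
\[
N_{j+1}\ge N_j(1+\lambda a_j/2)\ge N_je^{\kappa a_j}.
\]
If $\lambda cN_0\ge1$, it follows by induction that
$N_j\ge N_0e^{\kappa S_j}$ and $\lambda a_jN_j\ge1$ for all $j$. This
orbit is unbounded. The remark now follows from
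Corollary~\ref{cor1}.\eproof

\end{document}
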